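\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Global continuation of rotating galaxies]{A Short Proof of Global Continuation for Rotating Vlasov Galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stars of a galaxy are commonly described by the gravitational Vlasov--Poisson system. Strauss and Wu proved that a spherical steady state lies in a connected set of axisymmetric steady states of equal mass, along which the supports or the densities are unbounded. We give a short, self-contained proof under weaker hypotheses. A homotopy to the radial problem replaces the analysis of the linearized operator. An inequality for the force on the outermost star replaces the estimates that rule out unbounded rotation.
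\end{abstract}

\maketitle

\section{Introduction}

A large collection of stars, held together by its own gravity, can rest in a spherical equilibrium. We ask how far this equilibrium can be deformed by rotation while its total mass stays fixed.

In the Vlasov--Poisson model, a steady galaxy is a distribution $f(x,v)\ge0$ on $\R^3\times\R^3$ such that
\begin{equation}\label{VP}
v\cdot\nabla_xf+\nabla U_\rho\cdot\nabla_vf=0,\qquad
U_\rho=\frac1{|\cdot|}*\rho,\qquad \rho=\int_{\R^3}f\,dv.
\end{equation}
If $\rho$ is symmetric about the $x_3$ axis, each star conserves its energy and its angular momentum about that axis. The first equation is then solved by
\begin{equation}\label{ansatz}
f(x,v)=\phi\left(\tfrac12|v|^2-U_\rho(x)-\alpha,\ \kappa(x_1v_2-x_2v_1)\right),
\end{equation}
where $\phi(E,L)$ is prescribed, $\alpha$ is a constant, and $\kappa$ is the rotation parameter.

We call $(\rho,\alpha,\kappa)\in C_c(\R^3)\times\R\times\R$ a \emph{solution} if $\rho$ is axisymmetric and even in $x_3$, and $\rho=\int f\,dv$ with $f$ given by \eqref{ansatz}. We give $C_c(\R^3)$ the supremum norm. A connected set is then also connected for the coarser topology of locally uniform convergence used in \cite{SW}.

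Our aim is to prove the main theorem of Strauss and Wu \cite[Theorem 1.1]{SW}.

\begin{theorem}\label{main}
Let $(\rho_0,\alpha_0,0)$ be a spherically symmetric solution of mass $M_0>0$, and assume \eqref{pos}--\eqref{lower}. Then there is a set $\cK$ of solutions such that:
\begin{itemize}
\item $\cK$ is connected and contains $(\rho_0,\alpha_0,0)$;
\item every $(\rho,\alpha,\kappa)\in\cK$ has $\rho\ge0$, $\rho\in C^1(\R^3)$ and $\int\rho\,dx=M_0$;
\item at least one of the following holds:
\begin{align}
&\sup\{|x| : \rho(x)>0,\ (\rho,\alpha,\kappa)\in\cK\}=\infty,\label{alt-supp}\\
&\sup\{\|\rho\|_\infty : (\rho,\alpha,\kappa)\in\cK\}=\infty.\label{alt-dens}
\end{align}
\end{itemize}
\end{theorem}

The hypotheses of \cite{SW} imply ours, as we check in Section \ref{sec:setup}. The method also gives a version of their second theorem.

\begin{theorem}\label{second}
Replace \eqref{lower} by the assumption that, for some $C,\Lambda>0$ and $0\le\nu<\frac32$,
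\begin{equation}\label{growth}
\phi(E,L)\le C\big(|E|^{-1/2}+|E|^{\nu}\big)(1+|L|)^\Lambda\quad\text{for all }E<0,\ L\in\R.
\end{equation}
Then Theorem \ref{main} holds with \eqref{alt-dens} replaced by
\begin{equation}\label{alt-kappa}
\sup\{|\kappa| : (\rho,\alpha,\kappa)\in\cK\}=\infty.
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{SW} is stated under the bound \eqref{upper}, which is local in $E$, with $\Lambda<4$. Its proof, however, uses $\phi\le C|E|^{-1/2}(1+|L|)^\Lambda$ with one constant for all $E<0$; see \cite[Lemma 7.1]{SW}. Condition \eqref{growth} is weaker than this last inequality and allows any $\Lambda$. We do not claim Theorem \ref{second} under the local bound alone. This point does not affect Theorem \ref{main}.

The \emph{basic example} of \cite{SW} is $\phi=|E|^k q(L)$ for $E<0$, where $-\frac12<k<\frac72$, $k\ne\frac32$, and $q$ is a positive polynomial. Theorem \ref{main} applies if $q$ is not constant, and Theorem \ref{second} applies if $k<\frac32$.

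\medskip
Axisymmetric galaxies close to a spherical one were constructed by Rein \cite{Rein} with the implicit function theorem. Strauss and Wu \cite{SW17} obtained such local families with fixed mass. They then developed global continuation, first for fluid stars \cite{SW19} (see the survey \cite{Wu}) and later for galaxies \cite{SW} (see the summary \cite{Strauss}).

The proof in \cite{SW} is the only proof of Theorem \ref{main} that we know. It has two difficult steps. The first is the invertibility of the linearized operator at $\rho_0$. This is taken from \cite[Lemma 4.3]{SW19}, which rests on a mode-by-mode analysis in \cite{SW17}. The second is to show that $\kappa$ stays bounded when the supports and densities do. This combines a decay rate for $(U_\rho+\alpha)_+$, Schauder estimates with explicit growth in $\kappa$, and a Gagliardo--Nirenberg inequality on rough domains.

We keep the plan of \cite{SW}: fix the mass, apply degree theory, use radial symmetry to prevent a return to $\kappa=0$, and then discard one of three alternatives. Both difficult steps become short. For the first, we apply the symmetry argument, which is needed anyway, to a whole homotopy of non-rotating problems. It then gives the degree as well as uniqueness, and nothing is linearized. For the second, we observe that the force on the outermost star cannot be small. So $U_\rho+\alpha$ stays positive somewhere as $|\kappa|\to\infty$, and the density blows up there. We use only standard facts about Newtonian potentials, ordinary differential equations and the Leray--Schauder degree.

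\medskip
Section \ref{sec:setup} lists the assumptions. Section \ref{sec:radial} contains the symmetry argument and Section \ref{sec:global} the continuation. Theorem \ref{main} is completed in Section \ref{sec:kappa}, and Theorem \ref{second} in Section \ref{sec:rho}.

\section{Setup and Assumptions}\label{sec:setup}

Let $r=r(x)=(x_1^2+x_2^2)^{1/2}$, and let $B_R$ be the open ball of radius $R$ about the origin. Put
\begin{equation}\label{Wdef}
W(\ell,u)=\int_{\R^3}\phi\left(\tfrac12|v|^2-u,\ \ell v_1\right)dv,\qquad G(u)=W(0,u).
\end{equation}
After a rotation in $v$, the equation for a solution becomes
\begin{equation}\label{eq}
\rho=W(\kappa r,u),\qquad u=U_\rho+\alpha.
\end{equation}
Our assumptions are as follows.
\begin{enumerate}[(I)]
\item \emph{Sign and regularity.}
\begin{equation}\label{pos}
\phi\text{ is positive and $C^1$ on }\{E<0\},\qquad \phi=0\text{ on }\{E>0\}.
\end{equation}
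For each $E_0>0$ there are $C,\Lambda>0$ and $\mu<\frac12$ with
\begin{equation}\label{upper}
\phi+|\partial_L\phi|\le C|E|^{-\mu}(1+|L|)^\Lambda\quad\text{for }-E_0<E<0,\ L\in\R.
\end{equation}

\item \emph{Mass.} Let $\cA$ be the set of central densities $a=\rho(0)$ of the nonzero radial solutions with $\kappa=0$. As recalled in Section \ref{sec:radial}, $\cA$ is open, and $a$ determines the solution and hence its mass $M(a)$. With $a_0=\rho_0(0)$, we assume that
\begin{equation}\label{mass}
M-M_0\text{ vanishes in $\cA$ only at $a_0$, and changes sign there.}
\end{equation}

\item \emph{Growth in $L$.} For some $E_1>0$,
\begin{equation}\label{lower}
\lim_{|L|\to\infty}\phi(E,L)=\infty\quad\text{for each }E\in(-E_1,0).
\end{equation}
\end{enumerate}

Group (I) is assumed in \cite{SW}. In place of \eqref{mass}, that paper requires $M'(a_0)\neq0$ and $M(a)\ne M_0$ for $a\ne a_0$. In place of \eqref{lower}, it requires
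\[
\liminf_{E\to0^-,\,|L|\to\infty}|E|^{-\delta}|L|^{-\Gamma}\phi(E,L)>0\quad\text{for some }\delta,\Gamma>0.
\]
These requirements imply ours. Its two further conditions on $\phi(E,0)$ as $E\to-\infty$ serve to construct $\rho_0$. We do not need them, since $\rho_0$ is given.

\begin{lemma}\label{lem:W}
Under \textup{(I)}, $W$ belongs to $C^1(\R^2)$, is even in $\ell$, vanishes for $u\le0$, and is strictly increasing in $u\ge0$. If \eqref{lower} also holds, then $W(\ell,u)\to\infty$ as $|\ell|\to\infty$, for each $u>0$.
\end{lemma}

\begin{proof}
In \eqref{Wdef}, use polar coordinates for $(v_2,v_3)$ and substitute $t=u-\frac12(v_2^2+v_3^2)$, $v_1=s\sqrt{2t}$. This gives
\[
W(\ell,u)=2\pi\int_0^{u}h(\ell,t)\,dt,\qquad
h(\ell,t)=\sqrt{2t}\int_{-1}^1\phi\big(-t(1-s^2),\,\ell s\sqrt{2t}\,\big)\,ds,
\]
where $h$ is defined to be $0$ for $t\le0$. Clearly $h$ is even in $\ell$ and positive for $t>0$. For bounded $\ell$ and $t$, the last integrand and its $\ell$-derivative are $O\big(t^{-\mu}(1-s^2)^{-\mu}\big)$ by \eqref{upper}. Since $\mu<\frac12$, both $h$ and $\partial_\ell h$ are continuous on $\R^2$. Hence $W\in C^1$. The final claim follows from Fatou's lemma.
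\end{proof}

We use the standard estimate \cite[Theorem 10.2]{LL}
\begin{equation}\label{pot}
\|U_\sigma\|_{C^{1,1/2}(\R^3)}\le C_R\|\sigma\|_\infty\qquad\text{if }\operatorname{supp}\sigma\subset\overline{B_R}.
\end{equation}
Since $\partial_\ell W(0,u)=0$, the function $(x,u)\mapsto W(\kappa r(x),u)$ is $C^1$, even on the axis. So by \eqref{eq} and \eqref{pot}, \emph{every solution has $\rho\ge0$ and $\rho\in C^1$.}

Now take a solution of mass $M_0$ supported in $\overline{B_R}$. Let $p$ be an \emph{outermost point}, that is, a point of $\operatorname{supp}\rho$ of largest norm. Since $\{\rho>0\}=\{u>0\}$, we have
\begin{equation}\label{outer}
u(p)=0,\qquad\text{and hence}\qquad -\alpha=U_\rho(p)\ge\frac{M_0}{2R}.
\end{equation}

\section{Non-rotating Solutions}\label{sec:radial}

For a bounded radial $\sigma$ of compact support, Newton's formula gives, with $s=|x|$,
\begin{equation}\label{newton}
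U_\sigma(s)-U_\sigma(0)=-4\pi\int_0^s\tau\Big(1-\frac\tau s\Big)\sigma(\tau)\,d\tau.
\end{equation}
For $c\in\R$, let $Z_c$ be the radial solution of $\Delta Z+4\pi G(Z)=0$ with $Z(0)=c$. That is,
\begin{equation}\label{Z}
Z_c(s)=c-4\pi\int_0^s\tau\Big(1-\frac\tau s\Big)G(Z_c(\tau))\,d\tau.
\end{equation}
The function $G$ is nonnegative, and Lipschitz on $(-\infty,c]$. Hence $Z_c$ exists for all $s$, is unique and nonincreasing, and depends continuously on $c$, locally uniformly in $s$.

Comparing \eqref{newton} with \eqref{Z} and using \eqref{outer}, we see that the nonzero radial solutions with $\kappa=0$ are exactly those given by $u=Z_c$, $\rho=G(Z_c)$, where $c>0$ and $Z_c$ takes a negative value. These $c$ form an open set, which $G$ maps homeomorphically and increasingly onto $\cA$. We write $u_0=U_{\rho_0}+\alpha_0=Z_{c_0}$.

The next lemma is the key to the degree computation. The case $t=0$ says that non-rotating solutions are radial.

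\begin{lemma}\label{lem:radial}
Let $B$ be a ball centered at $0$, and let $0\le t\le1$. Let $u\in C(\overline B)$ satisfy $u(-x)=u(x)$, and put $c=u(0)$. Define
\[
\sigma=(1-t)\,G(u)+t\,G(Z_c)\ \text{ in }B,\qquad \sigma=0\ \text{ outside }B.
\]
If $u-U_\sigma$ is constant in $B$, then $u=Z_c$ in $B$.
\end{lemma}

\begin{proof}
It suffices to show that $u$ is radial. Indeed, \eqref{newton} and \eqref{Z} then give $|u-Z_c|(s)\le C\int_0^s|u-Z_c|\,d\tau$, and Gronwall's inequality applies.

We may assume $\sigma\not\equiv0$. The rest is the classical moving plane argument \cite{GNN}, in the integral form of \cite{CLO} and with sets of small measure as in \cite{BN}. We include it for completeness. Fix a unit vector $e$. For $\lambda\ge0$, let $x^\lambda$ be the reflection of $x$ in the boundary of $\Pi_\lambda=\{x\cdot e>\lambda\}$. For $x\in\Pi_\lambda$,
\begin{equation}\label{reflect}
d_\lambda(x):=U_\sigma(x)-U_\sigma(x^\lambda)
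=\int_{\Pi_\lambda}\Big(\frac1{|x-y|}-\frac1{|x^\lambda-y|}\Big)\big(\sigma(y)-\sigma(y^\lambda)\big)\,dy,
\end{equation}
and the kernel lies strictly between $0$ and $|x-y|^{-1}$. Let $N_\lambda=\{x\in B\cap\Pi_\lambda: d_\lambda(x)>0\}$. For $y\in\Pi_\lambda$ we have $|y^\lambda|\le|y|$. Since $Z_c$ is nonincreasing and $G$ is nondecreasing and locally Lipschitz,
\begin{equation}\label{compare}
\sigma(y)-\sigma(y^\lambda)\le C\,d_\lambda(y)\,\mathbf 1_{N_\lambda}(y)\qquad(y\in\Pi_\lambda).
\end{equation}
Inserting this in \eqref{reflect} gives $\sup_{N_\lambda}d_\lambda\le C|N_\lambda|^{2/3}\sup_{N_\lambda}d_\lambda$. So there is $\eta>0$, independent of $\lambda$, such that $|N_\lambda|\ge\eta$ whenever $N_\lambda\neq\emptyset$.

Suppose that the bounded open set $\{\lambda>0:N_\lambda\ne\emptyset\}$ is nonempty, and let $\beta>0$ be its supremum. Then $N_\beta=\emptyset$, so $\sigma(y)\le\sigma(y^\beta)$ in $\Pi_\beta$ by \eqref{compare}. Equality cannot hold almost everywhere, because the even function $\sigma$ has its center of mass at $0$. Thus $d_\beta<0$ in $\Pi_\beta$ by \eqref{reflect}. Dominated convergence now gives $|N_\lambda|\to0$ as $\lambda\to\beta$, which contradicts the lower bound $\eta$.

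So $N_\lambda=\emptyset$ for all $\lambda>0$. In the limit, $u(x)\le u(x^0)$ in $B\cap\Pi_0$. Replacing $e$ by $-e$ gives equality. Since $e$ is arbitrary, $u$ is radial.
\end{proof}

\section{Global Continuation}\label{sec:global}

A map is called \emph{compact} if it is continuous and takes bounded sets to precompact sets. The \emph{index} of an isolated fixed point of a compact map $S$ is the Leray--Schauder degree of $I-S$ on a small ball about that point. We use the continuation principle of Leray and Schauder \cite{LS} in the following form; see also \cite{Deimling,Mawhin}.

\begin{theorem}\label{thm:LS}
Let $\cO$ be an open subset of a Banach space $X$, and let $T:X\times[0,\infty)\to X$ be compact. Suppose that $T(\cdot,0)$ has exactly one fixed point $u_0$ in $\cO$, and that its index is nonzero. Then the connected component $\cC$ of $(u_0,0)$ in
\[
\cS=\{(u,\kappa)\in\cO\times[0,\infty):T(u,\kappa)=u\}
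\]
is not compact.
\end{theorem}

\begin{proof}
The set $\cS$ is locally compact. If $\cC$ were compact, Whyburn's separation lemma would give it a bounded open neighborhood $V$ in $X\times[0,\infty)$ with $\overline V\subset\cO\times[0,\infty)$ and $\partial V\cap\cS=\emptyset$. The degree of $I-T(\cdot,\kappa)$ on the slice of $V$ at $\kappa$ would then be independent of $\kappa$. But it is nonzero at $\kappa=0$ and zero for large $\kappa$.
\end{proof}

Fix a ball $B$ centered at $0$ with $u_0<0$ on $\partial B$. Let $X$ be the subspace of $C(\overline B)$ of functions that are axisymmetric and even in $x_3$. Such functions satisfy $u(-x)=u(x)$. Let
\[
\cO=\{u\in X:u<0\text{ on }\partial B\}.
\]
For $u,\sigma\in X$, with $\sigma$ extended by zero, define
\[
P(u,\sigma)=U_\sigma-U_\sigma(0)+u(0)+\int_B\sigma\,dx-M_0,\qquad
T(u,\kappa)=P\big(u,W(\kappa r,u)\big).
\]
(The potential is normalized at the origin as in \cite{Rein,JM}.) Both maps are compact by \eqref{pot}. Evaluating at the origin shows that
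\begin{equation}\label{fixed}
u=P(u,\sigma)\quad\Longleftrightarrow\quad\int_B\sigma\,dx=M_0\ \text{ and }\ u-U_\sigma\text{ is constant in }B.
\end{equation}

Each $(u,\kappa)\in\cS$ gives a solution of mass $M_0$, namely
\begin{equation}\label{lift}
\rho=\mathbf 1_B\,W(\kappa r,u),\qquad\alpha=u(0)-U_\rho(0).
\end{equation}
Indeed, $\rho$ vanishes near $\partial B$, so it is continuous. Outside $B$, the maximum principle gives $U_\rho\le\max_{\partial B}U_\rho<-\alpha$, so \eqref{eq} holds there too. This solution depends continuously on $(u,\kappa)$.

\begin{lemma}\label{lem:index}
The only fixed point of $T(\cdot,0)$ in $\cO$ is $u_0$, and its index is $\pm1$.
\end{lemma}

\begin{proof}
Let $m(c)=\int_BG(Z_c)\,dx$. Then $m(c)=0$ if $c\le0$, and $m(c)=M(G(c))$ if $c>0$ and $Z_c\in\cO$. So by \eqref{mass}, on the open set $\{c:Z_c\in\cO\}$ the function $m-M_0$ vanishes only at $c_0$, and it changes sign there.

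Write $c=u(0)$, and consider the compact homotopy
\[
S_t(u)=P\big(u,\,(1-t)G(u)+tG(Z_c)\big),\qquad0\le t\le1.
\]
It starts at $S_0=T(\cdot,0)$, and each $S_t$ fixes $u_0$. If $u=S_t(u)\in\cO$, then \eqref{fixed} and Lemma \ref{lem:radial} give $u=Z_c$ and $m(c)=M_0$. Hence $u=u_0$. This proves uniqueness, and shows that the index can be computed from $S_1$. By \eqref{newton} and \eqref{Z},
\[
S_1(u)=Z_c+m(c)-M_0.
\]

This map depends on the single number $c$. Deform it linearly to
\[
\widetilde S(u)=u_0+(c-c_0)+m(c)-M_0.
\]
At a fixed point of this deformation, evaluation at the origin gives $m(c)=M_0$. Near $u_0$ this forces $c=c_0$, and then $u=u_0$. So the index is again unchanged. Finally, $\widetilde S-u_0$ takes values in the line of constant functions. By the reduction property of the degree, the index equals the Brouwer degree of $c\mapsto M_0-m(c)$ on a small interval about $c_0$. This is $\pm1$.
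\end{proof}

From now on, $\cK$ denotes the connected component of $(\rho_0,\alpha_0,0)$ in the set of all solutions of mass $M_0$. It has the first two properties in Theorem \ref{main}.

\begin{lemma}\label{lem:three}
Under \textup{(I)} and \textup{(II)}, at least one of \eqref{alt-supp}, \eqref{alt-dens} and \eqref{alt-kappa} holds.
\end{lemma}

\begin{proof}
Suppose that on $\cK$ all the supports lie in $\overline{B_R}$, and that $\|\rho\|_\infty$ and $\kappa$ are bounded. Take $B=B_{4R}$. By \eqref{pot} and \eqref{outer}, the function $u=U_\rho+\alpha$ of every element of $\cK$ satisfies
\begin{equation}\label{apriori}
\|u\|_\infty\le C,\qquad u\le\frac{M_0}{3R}-\frac{M_0}{2R}=-\frac{M_0}{6R}\quad\text{on }\partial B.
\end{equation}
In particular $u_0\in\cO$. By Lemma \ref{lem:index} and Theorem \ref{thm:LS}, the component $\cC$ is not compact.

On the other hand, $\cC$ is connected, so \eqref{lift} maps it into $\cK$. Hence on $\cC$ the bounds \eqref{apriori} hold and $\kappa$ is bounded. Since $T$ is compact, the closure of $\cC$ in $X\times[0,\infty)$ is compact. By the second bound in \eqref{apriori}, this closure lies in $\cS$, so it equals $\cC$. This is a contradiction.
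\end{proof}

\section{Eliminate unbounded $\kappa$}\label{sec:kappa}

Theorem \ref{main} follows at once from Lemma \ref{lem:three} and the next lemma.

\begin{lemma}\label{lem:kappa}
Assume \textup{(I)} and \textup{(III)}, and let $R,H>0$. Then $\kappa$ is bounded on the set of solutions of mass $M_0$ with $\operatorname{supp}\rho\subset\overline{B_R}$ and $\rho\le H$.
\end{lemma}

\begin{proof}
Let $p$ be an outermost point of such a solution. For $y\in\operatorname{supp}\rho$,
\[
2p\cdot(p-y)=|p-y|^2+|p|^2-|y|^2\ge|p-y|^2.
\]
Together with \eqref{outer}, this gives
\begin{equation}\label{force}
u(p)=0,\qquad
-p\cdot\nabla u(p)=\int\frac{p\cdot(p-y)}{|p-y|^3}\,\rho(y)\,dy\ge\frac12U_\rho(p)\ge\frac{M_0}{4R}.
\end{equation}

Suppose that $|\kappa_n|\to\infty$ along a sequence of such solutions. By \eqref{pot}, the functions $u_n=U_{\rho_n}-U_{\rho_n}(p_n)$ are bounded in $C^{1,1/2}(\R^3)$. Along a subsequence, $u_n\to u_*$ in $C^1_{\rm loc}(\R^3)$ and $p_n\to p_*$. By \eqref{force}, $u_*(p_*)=0$ and $\nabla u_*(p_*)\ne0$. So the open set $\{u_*>0\}$ is nonempty, and it contains a point $x$ with $r(x)>0$. For large $n$, Lemma \ref{lem:W} gives
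\[
H\ge\rho_n(x)=W\big(\kappa_nr(x),u_n(x)\big)\ge W\big(\kappa_nr(x),\tfrac12u_*(x)\big)\longrightarrow\infty,
\]
a contradiction.
\end{proof}

\section{Eliminate unbounded $\rho$ under a growth condition}\label{sec:rho}

In the same way, Theorem \ref{second} follows from Lemma \ref{lem:three} and the following bound.

\begin{lemma}
Assume \textup{(I)} and \eqref{growth}, and let $R,K>0$. Then $\|\rho\|_\infty$ is bounded on the set of solutions of mass $M_0$ with $\operatorname{supp}\rho\subset\overline{B_R}$ and $|\kappa|\le K$.
\end{lemma}

\begin{proof}
Let $H=\max\rho=\rho(x)$, and assume $H\ge3$. Write $r=r(x)$ and $u=u(x)$, and let $n(s)$ be the mass within distance $s$ of $x$. Then
\[
n(s)\le M_0,\qquad n(s)\le CHs^3,\qquad r\,n(s)\le M_0\,s.
\]
The last bound is trivial for $s\ge r$. For $s<r$ it follows from axisymmetry, since the ball lies in a wedge of opening $2\arcsin(s/r)\le\pi s/r$ whose edge is the axis.

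Since $\alpha<0$, we have $0<u\le U_\rho(x)=\int_0^\infty n(s)s^{-2}\,ds$. Splitting this integral at $H^{-1/3}$ gives $u\le CH^{1/3}$. Splitting it instead at $H^{-1/2}$ and $1$ gives $ru\le C\log H$. In the integral \eqref{Wdef} for $W(\kappa r,u)$, only $|v|^2<2u$ contributes, and there $|\kappa rv_1|^2\le C\log H$. Hence \eqref{growth} yields
\[
H=W(\kappa r,u)\le C(\log H)^{\Lambda/2}\big(u+u^{\nu+3/2}\big)\le C(\log H)^{\Lambda/2}H^{\frac12+\frac\nu3}.
\]
Since $\nu<\frac32$, this bounds $H$.
\end{proof}

\end{document}
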